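\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib,enumerate,indentfirst,geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\id{\mathds{1}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\d{\mathrm{d}}

\title{A short proof that distorting second-order models\\ yields an ambiguity iron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Van Oosten and Wang that concave distortions of Bayesian second-order models define an ambiguity iron. The substance of the theorem is that the resulting set of predictive models grows when beliefs become more dispersed in convex order. We obtain the required second-order model from one Hahn--Banach extension, dominated by an explicit functional that is visibly sublinear. The proof needs no compactness, no representation of Choquet integrals, and no martingale coupling. It covers every Polish state space and every continuous concave distortion, and it identifies exactly when the ambiguity sets are nested for all distortions. We also give a direct proof of the same authors' characterization of second-order averaging.
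\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

A decision maker who does not know the law of the future state may work with a set of candidate laws, as in \cite{GS89}, or with a probability measure over them, as in \cite{KMM05}. A set can be paired with any risk criterion by taking a worst case. A measure, called a second-order model, can be updated by Bayes' rule.

\cite{VW26} connect the two descriptions through \emph{ambiguity irons}, which are rules for turning a second-order model and an attitude toward ambiguity into a set of laws. Their main construction takes all reweightings of the second-order model that are dominated by a concave distortion of it, and collects their barycenters. Their Theorem 3 states that this rule meets the four requirements of an ambiguity iron. Three of these are immediate. The fourth is an existence statement: each barycenter available under one second-order model must also be available under any more dispersed one.

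Two routes to statements of this kind are known. The first compares support functions, and it is the route of \cite{VW26}. They identify the support function of the ambiguity set with a Choquet integral, using the theory of submodular capacities \citep{MM04}, and invoke the monotonicity of concave distortion functionals in convex order \citep{SS07}. They then deduce compactness of the set from weak compactness of the core of a capacity, and conclude by separation. The closest earlier work is also based on support functions. For finitely many states, the ambiguity sets are instances of the zonoid regions of \cite{KM97}, the weighted-mean regions of \cite{DM12}, and the convex bodies of \cite{MT21}, whose monotonicity in convex order is known. \cite{KT12} treat zonoid regions in Banach spaces by weak compactness and separation. The second route transports the reweighting along a mean-preserving kernel \citep{CFM64,S65}. This is quick once the kernel is available, but the existence of the kernel is a deeper result than the one sought.

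Our proof establishes membership directly, without studying the ambiguity set. A barycenter prescribes the integrals of the affine functions $\nu\mapsto\E^\nu[X]$. We extend these values to all bounded measurable functions while staying below one explicit sublinear functional, and the extension is the required measure. Only upper bounds enter, so no supremum has to be evaluated or attained and no set has to be shown closed. The argument takes about a page. Beyond basic measure theory, it uses only the algebraic Hahn--Banach theorem.

The ingredients are classical, and our contribution is the way they are combined. The functional joins the minimization formula of \cite{RU02} with the decomposition of a concave distortion into expected-shortfall distortions, familiar from \cite{K01}. Dominated extension is a standard way to solve moment problems with bounded densities (see \citealp{O22}), and it also underlies \cite{S65}. The passage from finite to countable additivity under a continuous bound is as in \cite{S72}.

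Section \ref{sec:2} fixes the setting and lists the outside facts we use. Section \ref{sec:3} states the theorem, explains the proof, and gives a converse. Section \ref{sec:4} treats the result on second-order averaging that motivates ambiguity irons. Complete proofs are in the appendices.

\section{Preliminaries}\label{sec:2}

We adopt the setting and notation of \cite{VW26}. None of their results is used in our proofs.

\subsection{Acts and models}

Let $\Omega$ be a Polish space with Borel $\sigma$-algebra $\mathcal F$. Write $\mathcal X_b$ for the bounded measurable functions on $\Omega$, called bounded \emph{acts}, and $\mathcal C_b$ for the continuous ones among them. The \emph{first-order models} are the probability measures on $\Omega$. They form a convex set $\Delta$, which carries the weak topology and its Borel $\sigma$-algebra $\Sigma$. The \emph{second-order models} are the probability measures on $(\Delta,\Sigma)$, and they form the set $\Pi$.

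For $X\in\mathcal X_b$, put $\psi_X(\nu)=\E^\nu[X]$. This function on $\Delta$ is bounded, affine, and measurable \citep[Proposition 7.25]{BS96}, and it is continuous if $X\in\mathcal C_b$. The \emph{predictive model} of $\pi\in\Pi$ is its barycenter, given by $\mu_\pi(A)=\int_\Delta\nu(A)\,\pi(\d\nu)$ for $A\in\mathcal F$. Uniform approximation by simple acts gives
\begin{equation}\label{eq:pred}
\E^{\mu_\pi}[X]=\int_\Delta\psi_X\,\d\pi,\qquad X\in\mathcal X_b.
\end{equation}
The \emph{convex order} $\pi\geq_{\mathrm{cx}}\tilde\pi$ means that $\int f\,\d\pi\geq\int f\,\d\tilde\pi$ for each continuous convex $f:\Delta\to\R$ whose two integrals exist.

\subsection{Two standard facts}

A real function $p$ on a real vector space is \emph{sublinear} if it is subadditive and positively homogeneous. The Hahn--Banach theorem states that a linear functional defined on a subspace, and bounded above there by $p$, has a linear extension to the whole space that is bounded above by $p$ \citep[Theorem 3.2]{R91}. We also use that two elements of $\Delta$ are equal if they assign the same expectation to every $X\in\mathcal C_b$ \citep[Theorem 1.2]{B99}.

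\section{Ambiguity irons from distortions}\label{sec:3}

We first state the theorem and describe the functional behind its proof. We then ask how much of the convex order the conclusion requires.

\subsection{The main theorem}

Attitudes toward ambiguity are indexed by a partially ordered set $(\Lambda,\geq)$ whose least element $\lambda_0$ stands for neutrality.

\begin{definition}[\citealp{VW26}]\label{def:iron}
An \emph{ambiguity iron} is a map $\mathcal U:\Pi\times\Lambda\to2^\Delta$ such that, for all $\mu\in\Delta$, $\pi,\tilde\pi\in\Pi$, and $\lambda,\tilde\lambda\in\Lambda$,
\begin{enumerate}[(a)]
\item $\mathcal U(\delta_\mu,\lambda)=\{\mu\}$ (degeneracy consistency);
\item $\mathcal U(\pi,\lambda_0)=\{\mu_\pi\}$ (predictive ambiguity neutrality);
\item $\lambda\geq\tilde\lambda$ implies $\mathcal U(\pi,\lambda)\supseteq\mathcal U(\pi,\tilde\lambda)$ (attitude monotonicity);
\item $\pi\geq_{\mathrm{cx}}\tilde\pi$ implies $\mathcal U(\pi,\lambda)\supseteq\mathcal U(\tilde\pi,\lambda)$ (strong ambiguity aversion).
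\end{enumerate}
\end{definition}

Take as attitudes the set $\Lambda_{\mathrm D}$ of continuous, concave, nondecreasing functions $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$, ordered pointwise. Its least element is the identity $g_0$. For $\pi\in\Pi$ and $g\in\Lambda_{\mathrm D}$, set
$$
\mathcal R(\pi,g)=\{\xi\in\Pi:\xi(B)\leq g(\pi(B))\text{ for all }B\in\Sigma\},
\qquad
\mathcal S(\pi,g)=\{\mu_\xi:\xi\in\mathcal R(\pi,g)\}.
$$

\begin{theorem}[{\citealp[Theorem 3]{VW26}}]\label{theo:main}
The map $\mathcal S:\Pi\times\Lambda_{\mathrm D}\to2^\Delta$ satisfies conditions (a)--(d) of Definition \ref{def:iron}.
\end{theorem}

The proof in Appendix \ref{app:A} writes $g(x)=\int_0^\infty\min\{x,t(a)\}\,\d a$ for a nonincreasing function $t$, and works with
\begin{equation}\label{eq:p}
p(f)=\int_0^\infty\inf_{c\geq0}\left\{c\,t(a)+\int_\Delta(f-c)_+\,\d\pi\right\}\d a.
\end{equation}
The properties we need can be read from this formula. The expression in braces is sublinear in the pair $(f,c)$, so Hahn--Banach applies. The choices $c=0$ and $c=1$ give $p(\id_B)\leq g(\pi(B))$, which places the extension in $\mathcal R(\pi,g)$. Finally, $(f-c)_+$ is convex when $f$ is affine, so the convex order applies as defined. The value $p(f)$ is in fact the Choquet integral of $f_+$ with respect to $g\circ\pi$, but the proof does not use this.

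\subsection{When the ambiguity sets are nested}

Our proof, like the original one, tests the convex order only on convex functions of a single expectation. This weaker comparison is also necessary.

\begin{proposition}\label{prop:converse}
For $\pi,\tilde\pi\in\Pi$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\int(\psi_X)_+\,\d\pi\geq\int(\psi_X)_+\,\d\tilde\pi$ for all $X\in\mathcal C_b$;
\item $\mathcal S(\pi,g)\supseteq\mathcal S(\tilde\pi,g)$ for all $g\in\Lambda_{\mathrm D}$.
\end{enumerate}
\end{proposition}

For finitely many states, (i) is the lift zonoid order of \cite{KM98}, and its equivalence with the nesting of zonoid regions is known. It is strictly weaker than the convex order. The next example is a version of the triangle counterexample based on Popoviciu's inequality; see \cite{P25} and \cite{G26}.

\begin{example}
Let $\Omega$ have three states, let $e_1,e_2,e_3$ be the vertices of $\Delta$, and let $u$ be its center. Put
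$$
\pi=\frac12\delta_u+\frac16\sum_{i}\delta_{e_i},\qquad
\tilde\pi=\frac13\sum_{i<j}\delta_{(e_i+e_j)/2}.
$$
For an act with values $x,y,z$, condition (i) reads
$$
(x+y)_++(x+z)_++(y+z)_+\leq x_++y_++z_++(x+y+z)_+.
$$
If at most one term on the left is positive, this follows from subadditivity of the positive part. If exactly two are positive, say the first two, the left side is $x+(x+y+z)$. If all three are positive, it is $x+y+z+(x+y+z)$. Hence (i) holds and the ambiguity sets are nested. Yet the convex function $\nu\mapsto-\min_{\omega}\nu(\{\omega\})$ has integral $-1/6$ under $\pi$ and $0$ under $\tilde\pi$. Thus $\pi\geq_{\mathrm{cx}}\tilde\pi$ fails, and no mean-preserving kernel carries $\tilde\pi$ to $\pi$.
\end{example}

\section{Second-order averaging}\label{sec:4}

\cite{VW26} motivate ambiguity irons by showing that averaging model-specific evaluations is compatible with ambiguity neutrality only for expected loss. This result is independent of Theorem \ref{theo:main}, and it too has a direct proof.

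A \emph{statistic} is a real function $\gamma$ on the compactly supported distributions on $\R$ that is nondecreasing in first-order stochastic dominance and satisfies $\gamma(\delta_c)=c$ for $c\in\R$. Write $\gamma(X|\nu)$ for its value at the law of $X$ under $\nu$. A continuous, strictly increasing $\ell:\R\to\R$ defines the \emph{expected-loss} statistic $\E_\ell(Q)=\ell^{-1}(\int\ell\,\d Q)$. A \emph{reduction rule} is a map $\mathfrak R:\Pi\to\Delta$ such that $[\mathfrak R(\pi)](A)=a$ whenever $\nu(A)=a$ for $\pi$-almost every $\nu$.

\begin{theorem}[{\citealp[Theorem 2]{VW26}}]\label{theo:avg}
Let $\Omega$ be uncountable, and let $\gamma$, $\ell$, and $\mathfrak R$ be as above. The identity
\begin{equation}\label{eq:avg}
\int_\Delta\ell(\gamma(X|\nu))\,\pi(\d\nu)=\ell\big(\gamma(X|\mathfrak R(\pi))\big)
\end{equation}
holds for all $\pi\in\Pi$ and $X\in\mathcal X_b$ if and only if $\gamma=\E_\ell$ and $\mathfrak R(\pi)=\mu_\pi$ for all $\pi\in\Pi$.
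\end{theorem}

The proof in Appendix \ref{app:B} keeps the original idea of testing \eqref{eq:avg} on a second-order model carried by Dirac measures. The original then appeals to the results of \cite{L24} on uniqueness of reference measures. We replace that step with the classical device of partitioning into equally likely events.

\section{Conclusion}

Strong ambiguity aversion for the distortion ambiguity iron is an extension problem: prescribed integrals of affine functions must be realized by a measure below a distorted probability. The functional \eqref{eq:p} encodes both this constraint and the convex order, so a single extension solves the problem. The extension argument uses no topology. It applies on any measurable space, to any linear space of bounded measurable functions that contains the constants and satisfies \eqref{eq:H} below.

\appendix

\begin{center}
\Large Appendices: Proofs
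\end{center}

\section{Proofs for Section \ref{sec:3}}\label{app:A}

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $\pi$ is a Dirac measure or $g=g_0$, then $g\circ\pi=\pi$. A probability measure dominated by $\pi$ equals $\pi$, by passing to complements, so $\mathcal R(\pi,g)=\{\pi\}$ in both cases. This gives (a) and (b). Condition (c) holds because increasing $g$ relaxes the constraints defining $\mathcal R(\pi,g)$.

For (d), let $\pi\geq_{\mathrm{cx}}\tilde\pi$ and $\tilde\xi\in\mathcal R(\tilde\pi,g)$. We seek $\xi\in\mathcal R(\pi,g)$ with $\mu_\xi=\mu_{\tilde\xi}$. Let $M$ be the space of bounded measurable functions on $\Delta$, with supremum norm $\|\cdot\|$, and let $V$ be the subspace $\{\psi_X:X\in\mathcal C_b\}$. Since each $f\in V$ is affine and continuous, the convex order gives
\begin{equation}\label{eq:H}
\int(f-c)_+\,\d\tilde\pi\leq\int(f-c)_+\,\d\pi,\qquad f\in V,\ c\geq0.
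\end{equation}

\emph{Step 1: a sublinear functional.}
The right derivative $g'$ is nonnegative and nonincreasing. So, for $a>0$, the set $\{s\in(0,1):g'(s)>a\}$ is empty or an interval starting at $0$. Let $t(a)$ be its length. By continuity of $g$ and Tonelli's theorem,
\begin{equation}\label{eq:g}
g(x)=\int_0^xg'(s)\,\d s=\int_0^\infty\min\{x,t(a)\}\,\d a,\qquad x\in[0,1].
\end{equation}
In particular, $\int_0^\infty t(a)\,\d a=1$. For $f\in M$, define
$$
p(f)=\int_0^\infty\inf_{c\geq0}\left\{c\,t(a)+\int(f-c)_+\,\d\pi\right\}\d a.
$$
The integrand is nonnegative and monotone in $a$, hence measurable. Take $c=\|f_+\|$ in general, and the better of $c=0$ and $c=1$ when $f=\id_B$. By \eqref{eq:g}, this gives
\begin{equation}\label{eq:bounds}
0\leq p(f)\leq\|f_+\|\qquad\text{and}\qquad p(\id_B)\leq g(\pi(B)),\quad B\in\Sigma.
\end{equation}
The expression in braces is subadditive and positively homogeneous in $(f,c)$, so $p$ is sublinear.

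\emph{Step 2: domination on $V$.}
Let $f\in V$. For $a>0$ and $c\geq0$, splitting the integral at $c$ and using \eqref{eq:H} yields
$$
\int_0^\infty\min\{\tilde\pi(f>x),t(a)\}\,\d x
\leq c\,t(a)+\int(f-c)_+\,\d\tilde\pi
\leq c\,t(a)+\int(f-c)_+\,\d\pi.
$$
Take the infimum over $c$ and integrate over $a$. By \eqref{eq:g} and Tonelli's theorem, we obtain the last inequality in
$$
\int f\,\d\tilde\xi\leq\int_0^\infty\tilde\xi(f>x)\,\d x\leq\int_0^\infty g(\tilde\pi(f>x))\,\d x\leq p(f).
$$

\emph{Step 3: extension.}
By Hahn--Banach, there is a linear functional $L\leq p$ on $M$ with $L(f)=\int f\,\d\tilde\xi$ for $f\in V$. Applying \eqref{eq:bounds} to $\pm f$ shows that $L$ is positive and $|L(f)|\leq\|f\|$. Also $L(1)=1$, since $1\in V$. Thus $\xi(B)=L(\id_B)$ is a finitely additive probability on $\Sigma$, and $\xi\leq g\circ\pi$ by \eqref{eq:bounds}. If $B_n\downarrow\varnothing$, then $\xi(B_n)\leq g(\pi(B_n))\to0$. Hence $\xi$ is countably additive, and $\xi\in\mathcal R(\pi,g)$.

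The identity $L(f)=\int f\,\d\xi$ holds for simple $f$, and so for all $f\in M$ by uniform approximation. By \eqref{eq:pred},
$$
\E^{\mu_\xi}[X]=L(\psi_X)=\E^{\mu_{\tilde\xi}}[X],\qquad X\in\mathcal C_b.
$$
Therefore $\mu_\xi=\mu_{\tilde\xi}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Since $\psi_X-c=\psi_{X-c}$, condition (i) implies \eqref{eq:H}, which was our only use of the convex order. Hence (i) implies (ii).

Assume (ii). Let $f=\psi_X$ with $X\in\mathcal C_b$, and put $r=\tilde\pi(f>0)$. If $r=0$, the inequality in (i) is trivial. Otherwise, let $g(x)=\min\{x/r,1\}$. The conditional measure $\tilde\xi=\tilde\pi(\,\cdot\mid f>0)$ belongs to $\mathcal R(\tilde\pi,g)$. By (ii), some $\xi\in\Pi$ with $\xi\leq\pi/r$ has the same predictive model. By \eqref{eq:pred},
\[
\int f_+\,\d\tilde\pi=r\int f\,\d\tilde\xi=r\int f\,\d\xi\leq\int f_+\,\d\pi.\qedhere
\]
\end{proof}

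\section{Proof for Section \ref{sec:4}}\label{app:B}

We use two standard facts about an uncountable Polish space. It carries a probability measure that vanishes on singletons, and under any such measure some random variable is uniform on $[0,1]$ \citep[Theorems 15.6 and 17.41]{K95}.

\begin{proof}[Proof of Theorem \ref{theo:avg}]
Sufficiency is \eqref{eq:pred} applied to $\ell(X)$. For necessity, rescale so that $\ell(0)=0$ and $\ell(1)=1$. Choose $\mu\in\Delta$ vanishing on singletons, let $\pi_0$ be the image of $\mu$ under $\omega\mapsto\delta_\omega$, and put $\eta=\mathfrak R(\pi_0)$. Each singleton is null for $\pi_0$-almost every $\nu$, so it is $\eta$-null. Hence some $U:\Omega\to[0,1]$ is uniform under $\eta$. For $\pi=\pi_0$, identity \eqref{eq:avg} becomes
\begin{equation}\label{eq:dirac}
\E^\mu[\ell(X)]=\ell(\gamma(X|\eta)),\qquad X\in\mathcal X_b.
\end{equation}
Taking $X=\id_A$ gives $\mu(A)=h(\eta(A))$, where $h(q)=\ell(\gamma((1-q)\delta_0+q\delta_1))$ is nondecreasing.

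Use $U$ to partition $\Omega$ into $n$ events of $\eta$-probability $1/n$. They all have the same $\mu$-probability, which must therefore be $1/n$. Their unions give $h(k/n)=k/n$ for $0\leq k\leq n$. By monotonicity, $h$ is the identity, so $\eta=\mu$.

Every compactly supported distribution is the law of a bounded function of $U$, so \eqref{eq:dirac} now gives $\gamma=\E_\ell$. Finally, for any $\pi\in\Pi$, identity \eqref{eq:avg} with $X=\id_A$ reads $\mu_\pi(A)=[\mathfrak R(\pi)](A)$.
\end{proof}

\end{document}
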